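# Non-existence of isomorphically universal Banach spaces from cardinal arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that if $\lambda$ is regular and $\mu^+<\lambda<2^\mu$ for some cardinal $\mu$, then no Banach space of density $\lambda$ contains an isomorphic copy of every Banach space of density $\lambda$. Shelah and Usvyatsov proved this for isometric copies. We also treat singular densities: for example, an isomorphically universal space of density $\aleph_\omega$ exists if and only if $\aleph_\omega$ is a strong limit cardinal. The spaces that fail to embed are built from combinatorial norms on trees, and can be taken to be $C(K)$ spaces with $K$ scattered.

## 1. Introduction

Banach spaces are real, and *embedding* means linear isomorphic embedding. A Banach space of density $\lambda$ is *universal* if every Banach space of density at most $\lambda$ embeds into it. By the Banach–Mazur theorem, $C[0,1]$ is universal for $\lambda=\aleph_0$. We study which uncountable $\lambda$ admit a universal space.

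### Known results

- If $2^{<\lambda}=\lambda$, there is a universal Boolean algebra of size $\lambda$, by the theory of saturated and special models [CK]. The continuous functions on its Stone space form an isometrically universal space of density $\lambda$ [BK1, Fact 1.1].
- Kojman and Shelah [KS] proved that there is no universal linear order or Boolean algebra of regular size $\lambda$ when $\mu^+<\lambda<2^\mu$ for some $\mu$. They also treated many singular cardinals.
- Shelah and Usvyatsov [SU] proved that for such regular $\lambda$ there is no *isometrically* universal Banach space of density $\lambda$.
- For isomorphic embeddings, non-existence was established in particular forcing extensions by Brech and Koszmider [BK1, BK2] and by Džamonja [D1, D2].
- Džamonja [D1] raised the problem of deriving isomorphic non-universality from cardinal arithmetic alone. She did so for a restricted class of embeddings between $C(K)$ spaces, the *very positive* ones.

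To my knowledge, the problem for arbitrary isomorphic embeddings has remained open, even when $\lambda=\aleph_2<2^{\aleph_0}$.

### New results

**Theorem A.** *Let $\mu$ be an infinite cardinal and let $\kappa>\mu^+$ be regular. There are scattered compact spaces $K_A$ $(A\subseteq\mu)$ of weight $\kappa$ such that every Banach space of density at most $\kappa$ contains an isomorphic copy of $C(K_A)$ for at most $\kappa$ sets $A$.*

**Theorem B.** *Suppose $\mu^+<\lambda<2^\mu$. Assume that $\lambda$ is regular, or that $\lambda<\aleph_\lambda$, or that $0^\sharp$ does not exist. Given fewer than $2^\mu$ Banach spaces of density at most $\lambda$, there is a scattered compact space $K$ of weight at most $\lambda$ such that $C(K)$ embeds into none of them. In particular, there is no universal Banach space of density $\lambda$.*

In many cases this gives an exact criterion.

**Theorem C.** *Let $\lambda$ be uncountable, and assume one of the following.*

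- *(a) $\lambda$ is a limit cardinal, and either $\lambda$ is regular or $\lambda<\aleph_\lambda$.*
- *(b) $0^\sharp$ does not exist, and $\lambda$ is not the successor of a regular cardinal.*
- *(c) $\lambda=\aleph_1$, and there is a family of $\aleph_1$ infinite sets such that every club of $\omega_1$ contains one of them.*
- *(d) The universe is a ccc forcing extension of a model of GCH.*

*Then the following are equivalent.*

1. *There is a universal Banach space of density $\lambda$.*
2. *There is an isometrically universal Banach space of density $\lambda$.*
3. *There is a universal Boolean algebra of size $\lambda$.*
4. *$2^{<\lambda}=\lambda$.*

For example, (d) shows that in the standard models of Martin's Axiom and in the random real models, built over GCH, there is no universal space of any density strictly between $\aleph_0$ and $2^{\aleph_0}$.

Two cases are not decided here without extra hypotheses. One is $\lambda=\mu^+$ with $2^{<\mu}\le\lambda<2^\mu$, which the isometric theorem of [SU] also leaves out. The other is that of singular $\lambda=\aleph_\lambda$.

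### Method

Borodulin-Nadzieja, Marsy and Ryduchowski [BMR] study the norms
$$\|x\|_{\mathcal F}=\sup_{F\in\mathcal F}\sum_{t\in F}|x(t)|,$$
where $\mathcal F$ is a hereditary family of finite subsets of an uncountable set. They write $Y_{\mathcal F}$ for the space of all vectors of finite norm, and $X_{\mathcal F}$ for the closure of the finitely supported vectors. A sum of $k$ unit vectors has norm $k$ if their indices form a member of $\mathcal F$, and norm $1$ if no two of the indices do. For large $k$ this gap survives any given distortion. In [BMR, §8] it is combined with forcing to study spaces with unconditional bases. Related gaps drive the forcing arguments of [BK2, D1].

We apply this idea to families of siblings in a tree, and work with spaces between $X_{\mathcal F}$ and $Y_{\mathcal F}$ generated by branches. Forcing is replaced by the strategy of Kojman and Shelah: attach a subset of $\mu$ to each element and each club-guessing ladder, then count. The new ingredient is an invariant of this kind that survives arbitrary isomorphic embeddings (Proposition 4).

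## 2. Guessing families

Let $\kappa$ be regular and uncountable, and let $\mu<\kappa$ be an infinite cardinal. A family of subsets of $\kappa$ *guesses clubs* if every club (closed unbounded subset) of $\kappa$ contains one of its members. For a set $a$ of ordinals, $a(j)$ denotes its $j$-th element.

Write $G(\kappa,\mu)$ for the statement that there is a family $\mathcal G$ of at most $\kappa$ subsets of $\kappa$, each of order type $\mu$, such that:

- **(G1)** $\mathcal G$ guesses clubs.
- **(G2)** For every $\gamma<\kappa$, the set $\mathcal G_\gamma=\{a\cap\gamma:\gamma\in a\in\mathcal G\}$ has size less than $\kappa$.

The next lemma is a form of Shelah's club guessing theorem; compare [KS, Facts 3.8 and 3.9]. We include a proof, using his methods, of the exact form we need.

**Lemma 1.** *If $\kappa>\mu^+$ is regular, then $G(\kappa,\mu)$ holds.*

*Proof.* **Case 1: $\kappa=\mu^{++}$.** Put $\theta=\mu^+$, and fix surjections $f_\delta:\theta\to\delta$ for $0<\delta<\kappa$. Let $\mathcal P$ consist of the sets $b=f_\delta[\xi]$, with $0<\delta<\kappa$ and $\xi<\theta$, that satisfy
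$$b\cap\gamma=f_\gamma[\xi]\qquad\text{for every nonzero }\gamma\in b.$$
For fixed $0<\gamma<\delta$, the equality $f_\delta[\xi]\cap\gamma=f_\gamma[\xi]$ holds on a club of $\xi<\theta$. By diagonal intersection, for each $\delta$ we have $f_\delta[\xi]\in\mathcal P$ on a club of $\xi$. Hence for every club $E\subseteq\kappa$ there is $b\in\mathcal P$ with $|b\cap E|=\mu$: choose $\delta$ with $|E\cap\delta|\ge\mu$, and then a large suitable $\xi$.

For a club $E$, form $\mathcal G(E)$ by taking the first $\mu$ elements of $b\cap E$, for each $b\in\mathcal P$ with $|b\cap E|=\mu$. This family has size at most $\kappa$. It satisfies (G2), because for $\gamma>0$ each member of $\mathcal G(E)_\gamma$ has the form $f_\gamma[\xi]\cap E$.

Suppose that no $\mathcal G(E)$ guesses clubs. Choose decreasing clubs $E_\zeta$ $(\zeta\le\theta)$, taking intersections at limits, so that $E_{\zeta+1}$ contains no member of $\mathcal G(E_\zeta)$. Take $b\in\mathcal P$ with $|b\cap E_\theta|=\mu$. Then the sets $b\cap E_\zeta$ $(\zeta<\theta)$ strictly decrease. This is impossible, since $|b|\le\mu$.

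**Case 2: $\kappa>\rho:=\mu^{++}$.** Let $\mathcal B$ be a club-guessing family of at most $\rho$ subsets of $\rho$ of order type $\mu$, given by Case 1. Replacing each $b$ by $\{b(j+1):j<\mu\}$, we may assume that $\sup(b\cap\xi)<\xi$ whenever $\xi\in b\in\mathcal B$.

For each $\delta<\kappa$ of cofinality $\rho$, fix a strictly increasing, continuous, cofinal map $g_\delta:\rho\to\delta$. Let $\mathcal P$ be the family of all sets $g_\delta[b\cap\xi]$ with $b\in\mathcal B$ and $\xi<\rho$. Fix an injection $\iota:\mathcal P\to\kappa$. Let $\mathcal G$ consist of the sets $a=g_\delta[b]$ such that
$$\iota(a\cap\gamma)<\gamma\qquad\text{for all }\gamma\in a.$$
Then $|\mathcal G|\le\kappa$, and (G2) holds.

Let $E\subseteq\kappa$ be a club. Recursively choose a strictly increasing continuous $f:\rho\to E$ such that
$$f(\zeta+1)>\iota\big(f[b\cap(\zeta+1)]\big)$$
whenever $b\in\mathcal B$ and $f[b\cap(\zeta+1)]\in\mathcal P$. This is possible because each step has at most $\rho<\kappa$ constraints.

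Put $\delta=\sup f[\rho]$. The maps $f$ and $g_\delta$ agree on a club of $\rho$, hence on some $b\in\mathcal B$. Let $a=f[b]=g_\delta[b]\subseteq E$. If $\xi\in b$ and $\zeta=\sup(b\cap\xi)$, then
$$a\cap f(\xi)=f[b\cap(\zeta+1)]\in\mathcal P.$$
Therefore $\iota(a\cap f(\xi))<f(\zeta+1)\le f(\xi)$. Thus $a\in\mathcal G$, proving (G1). ∎

## 3. The spaces

Throughout Sections 3 and 4, fix a family $\mathcal G$ witnessing $G(\kappa,\mu)$. We do not assume $\mu^+<\kappa$ in these sections.

Divide each $a\in\mathcal G$ into consecutive triples $a(3i),a(3i+1),a(3i+2)$ for $i<\mu$, where $3i$ is the ordinal product $3\cdot i$. Put
$$\alpha_i(a)=a(3i+1),\qquad \beta_i(a)=a(3i+2),$$
$$s_i(a)=a\cap\alpha_i(a),\qquad t_i(a)=\big(s_i(a),\alpha_i(a)\big).$$
The set $s_i(a)$ has order type $3i+1$. It therefore determines $i$, and it also determines $t_j(a)$ for every $j<i$.

Let $\Gamma=\{t_i(a):a\in\mathcal G,\ i<\mu\}$. We have $|\Gamma|=\kappa$, since by (G1) the ordinals $\alpha_0(a)$ are unbounded in $\kappa$. Call elements of $\Gamma$ *siblings* if they have the same first coordinate.

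For $n\ge1$, let $\mathcal F_n$ be the family of sets of at most $2n$ mutual siblings, and write $\|\cdot\|_n=\|\cdot\|_{\mathcal F_n}$. Then
$$\|x\|_\infty\le\|x\|_n\le2n\|x\|_\infty .$$

Fix $A\subseteq\mu$. For $a\in\mathcal G$, put
$$B_a=\{t_i(a):i\in A\},\qquad x_a=\mathbf 1_{B_a}.$$
Let $X_{A,n}$ be the closed linear span of $c_0(\Gamma)\cup\{x_a:a\in\mathcal G\}$ in $Y_{\mathcal F_n}=(\ell_\infty(\Gamma),\|\cdot\|_n)$.

Let $s$ have order type $3i+1$. A *fan over $s$* is a tuple $\mathbf b=(b_1,\dots,b_n)\in\mathcal G^n$ such that $s_i(b_l)=s$ for all $l$, and the $n$ pairs $(\alpha_i(b_l),\beta_i(b_l))$ are distinct. Write
$$x(\mathbf b)=\frac1n\sum_{l=1}^n x_{b_l}.$$

**Lemma 2.** *Let $\mathbf b$ and $\mathbf c$ be fans over the same set $s$, of order type $3i+1$.*

*(a) If $i\notin A$, or if $\alpha_i(b_l)=\alpha_i(c_l)$ for every $l$, then $\|x(\mathbf b)-x(\mathbf c)\|_n\le2/n$.*

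*(b) If $i\in A$ and the $2n$ ordinals $\alpha_i(b_l),\alpha_i(c_l)$ are distinct, then $\|x(\mathbf b)-x(\mathbf c)\|_n\ge2$.*

*Proof.* Separating the indices below, at and above $i$ gives
$$x(\mathbf b)=y+\frac{\mathbf 1_A(i)}n\sum_{l=1}^n\mathbf 1_{\{t_i(b_l)\}}+\frac1n z(\mathbf b),$$
where $y$ depends only on $s$ and $A$, and
$$z(\mathbf b)=\sum_{l=1}^n\mathbf 1_{\{t_j(b_l)\,:\,j\in A,\ j>i\}}.$$

For $j>i$, the set $s_j(b_l)$ determines $j$ by its order type. It determines $l$ by its elements in positions $3i+1$ and $3i+2$. Thus $z(\mathbf b)$ is the indicator of a set containing no two distinct siblings, and so $\|z(\mathbf b)\|_n\le1$. The same holds for $\mathbf c$.

In (a), the first two terms cancel in $x(\mathbf b)-x(\mathbf c)$, which gives the bound $2/n$. In (b), the difference has absolute value $1/n$ at each of the $2n$ siblings $t_i(b_l),t_i(c_l)$. ∎

**Lemma 3.** *There is a scattered compact space $K_A$ of weight $\kappa$ such that $C(K_A)$ contains every $X_{A,n}$ isometrically.*

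*Proof.* Let $S$ be the Stone space of the algebra of subsets of $\Gamma$ generated by the singletons and the sets $B_a$. Identify $\Gamma$ with the set of isolated points of $S$. Each $x\in X_{A,n}$ is a uniform limit of simple functions over this algebra, so it extends continuously to $S$.

Well-order $B_a$ by the index $i$. Each $B_a\cap B_b$ is an initial segment of $B_a$, so every member of the algebra meets $B_a$ in a finite union of intervals. The clopen subset of $S$ determined by $B_a$ is therefore empty or a continuous image of a compact ordinal space. In either case it is scattered. At most one point of $S$ lies outside $\Gamma$ and outside all these clopen sets. Hence $S$ is scattered.

Let $S_n$ be the closure in $(S\times\{-1,0,1\})^{2n}$ of the set of tuples $(t_l,\sigma_l)_{l\le2n}$ such that all $t_l$ lie in $\Gamma$, and those with $\sigma_l\ne0$ are distinct mutual siblings. Sending $x$ to the function
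$$(t_l,\sigma_l)_{l\le 2n}\longmapsto\sum_l\sigma_lx(t_l)$$
is a linear isometry of $X_{A,n}$ into $C(S_n)$.

Let $K_A$ be the one-point compactification of the disjoint union of the $S_n$. It is scattered and has weight at most $\kappa$. The weight equals $\kappa$, because $c_0(\Gamma)$ embeds into $C(K_A)$. ∎

## 4. The invariant

Put $\varepsilon=1/10$. Let $U$ be a Banach space, and let $D\subseteq U$ be a $\mathbb Q$-linear subspace of size at most $\kappa$. Fix an enumeration $D=\{d_\xi:\xi<\kappa\}$, allowing repetitions, and put $D_\beta=\{d_\xi:\xi<\beta\}$.

For $p,v\in D$ and $\beta<\kappa$, write $p\preceq_\beta v$ if
$$\|w+p\|\le\|w+v\|+4\varepsilon\qquad\text{for every }w\in D_\beta .$$
For $v\in D$ and $a\in\mathcal G$, define
$$\operatorname{Inv}_D(v,a)=\{i<\mu:\text{ there is no }p\in D_{\alpha_i(a)}\text{ with }p\preceq_{\beta_i(a)}v\}.$$
This definition refers neither to $A$ nor to any embedding. A given enumerated $D$ yields at most $\kappa$ sets $\operatorname{Inv}_D(v,a)$.

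**Proposition 4.** *Suppose $T:X_{A,n}\to U$ is linear and*
$$\|x\|_n\le\|Tx\|\le\varepsilon n\|x\|_n\qquad(x\in X_{A,n}).$$
*Suppose $\mathcal H\subseteq\mathcal G$ guesses clubs, and for each $b\in\mathcal H$ we are given $v_b\in D$ with $\|v_b-Tx_b\|\le\varepsilon$. Then $\operatorname{Inv}_D(v_a,a)=A$ for some $a\in\mathcal H$.*

*Proof.* For a fan $\mathbf b$ of members of $\mathcal H$, put $v(\mathbf b)=\frac1n\sum_l v_{b_l}\in D$. Then $\|v(\mathbf b)-Tx(\mathbf b)\|\le\varepsilon$. Under the hypothesis of Lemma 2(a), we obtain
$$\|v(\mathbf b)-v(\mathbf c)\|\le\varepsilon n\cdot\frac2n+2\varepsilon=4\varepsilon.\tag{1}$$
Under the hypothesis of Lemma 2(b), we obtain
$$\|v(\mathbf b)-v(\mathbf c)\|\ge2-2\varepsilon=18\varepsilon.\tag{2}$$

**Choice of $a$.** Let $\chi$ be a sufficiently large regular cardinal. Take a continuous increasing chain $(M_\delta)_{\delta<\kappa}$ of elementary submodels of $(H(\chi),\in)$, with $|M_\delta|<\kappa$ and $\delta\subseteq M_\delta$. Require that $M_0$ contain as elements $\kappa$, $\mu$, $\mathcal G$, $\mathcal H$, the normed space $U$, and the sequences $(d_\xi)_{\xi<\kappa}$ and $(v_b)_{b\in\mathcal H}$.

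The set $E=\{\delta<\kappa:M_\delta\cap\kappa=\delta\}$ is a club. For $\delta\in E$, elementarity gives:

- **(R1)** $D\cap M_\delta=D_\delta$.
- **(R2)** If $Z\subseteq\kappa$, $Z\in M_\delta$ and $\delta\in Z$, then $Z$ is unbounded in $\kappa$. Otherwise $\sup Z$ would lie in $M_\delta\cap\kappa=\delta$.
- **(R3)** If $Z\in M_\delta$ and $|Z|<\kappa$, then $Z\subseteq M_\delta$.

Choose $a\in\mathcal H$ with $a\subseteq E$. Fix $i<\mu$, and abbreviate
$$\gamma=a(3i),\qquad\alpha=\alpha_i(a),\qquad\beta=\beta_i(a),\qquad s=s_i(a).$$
Since $i\le\gamma<\alpha$, both $i$ and $\gamma$ lie in $M_\alpha$. By (G2) and (R3), $a\cap\gamma\in M_\alpha$. Hence $s=(a\cap\gamma)\cup\{\gamma\}\in M_\alpha$, and so
$$\mathcal H_s=\{b\in\mathcal H:s_i(b)=s\}\in M_\alpha .$$
All fans below are fans over $s$ consisting of members of $\mathcal H_s$.

**Case 1: $i\notin A$.** We find $p\in D_\alpha$ with $p\preceq_\beta v_a$.

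By (R2) at $\alpha$, the set $\{\alpha_i(b):b\in\mathcal H_s\}$ is unbounded. So a fan exists, and by elementarity there is a fan $\mathbf c\in M_\alpha$. Put $p=v(\mathbf c)$. By (R1), $p\in D_\alpha$.

Let $w\in D_\beta$, and let $q>\|w+v_a\|$ be rational. The set
$$\{\beta_i(b):b\in\mathcal H_s,\ \|w+v_b\|<q\}$$
belongs to $M_\beta$ and contains $\beta$. By (R2), it is unbounded. We can therefore choose a fan $\mathbf b$ with $\|w+v_{b_l}\|<q$ for every $l$.

By convexity, $\|w+v(\mathbf b)\|<q$. Since $i\notin A$, inequality (1) applies and gives $\|w+p\|<q+4\varepsilon$. Letting $q$ decrease to $\|w+v_a\|$ proves $p\preceq_\beta v_a$. Thus $i\notin\operatorname{Inv}_D(v_a,a)$.

**Case 2: $i\in A$.** Suppose, towards a contradiction, that some $p\in D_\alpha$ satisfies $p\preceq_\beta v_a$. The family
$$\mathcal Z=\{b\in\mathcal H_s:p\preceq_{\beta_i(b)}v_b\}$$
belongs to $M_\alpha$ and contains $a$. For $\xi<\kappa$, put
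$$Z_\xi=\{\beta_i(b):b\in\mathcal Z,\ \alpha_i(b)=\xi\},$$
and let $R$ be the set of $\xi$ for which $Z_\xi$ is unbounded in $\kappa$.

We have $Z_\alpha\in M_\beta$ and $\beta\in Z_\alpha$, so $\alpha\in R$ by (R2). As $R\in M_\alpha$, a second application of (R2) shows that $R$ is unbounded.

*Claim. If $\mathbf c$ is a fan and the ordinals $\alpha_i(c_l)$ are distinct elements of $R$, then $\|p-v(\mathbf c)\|\le8\varepsilon$.*

We choose $b_1,\dots,b_n\in\mathcal Z$ recursively, and write
$$u_l=v_{b_1}+\dots+v_{b_l}+(n-l)p-n\,v(\mathbf c)\qquad(0\le l\le n).$$
Suppose $b_1,\dots,b_{l-1}$ have been chosen. The vector $w=u_{l-1}-p$ lies in $D$. Since $\alpha_i(c_l)\in R$, there is $b_l\in\mathcal Z$ with $\alpha_i(b_l)=\alpha_i(c_l)$ and with $\beta_i(b_l)$ so large that $w\in D_{\beta_i(b_l)}$. By the definition of $\mathcal Z$,
$$\|u_{l-1}\|=\|w+p\|\le\|w+v_{b_l}\|+4\varepsilon=\|u_l\|+4\varepsilon .$$

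The resulting tuple $\mathbf b$ is a fan with $\alpha_i(b_l)=\alpha_i(c_l)$ for all $l$, so (1) applies to $\mathbf b$ and $\mathbf c$. Adding the $n$ inequalities gives
$$n\|p-v(\mathbf c)\|=\|u_0\|\le\|u_n\|+4n\varepsilon
=n\|v(\mathbf b)-v(\mathbf c)\|+4n\varepsilon\le8n\varepsilon .$$
This proves the claim.

Every element of $R$ equals $\alpha_i(b)$ for some $b\in\mathcal H_s$. So there are fans $\mathbf c,\mathbf c'$ whose $2n$ ordinals $\alpha_i(c_l),\alpha_i(c'_l)$ are distinct elements of $R$. The claim gives $\|v(\mathbf c)-v(\mathbf c')\|\le16\varepsilon$, contradicting (2). Thus $i\in\operatorname{Inv}_D(v_a,a)$. ∎

For $\lambda\ge\kappa$, let $\operatorname{cov}(\lambda,\kappa)$ be the least size of a family $\mathcal P\subseteq[\lambda]^{\le\kappa}$ such that every subset of $\lambda$ of size at most $\kappa$ is covered by fewer than $\kappa$ members of $\mathcal P$. This is Shelah's $\operatorname{cov}(\lambda,\kappa^+,\kappa^+,\kappa)$. Clearly $\operatorname{cov}(\kappa,\kappa)=1$. The use of covering numbers to reach singular cardinals follows [KS].

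**Proposition 5.** *Assume $G(\kappa,\mu)$, and let $\lambda\ge\kappa$. If $U$ has density at most $\lambda$, then $C(K_A)$ embeds into $U$ for at most $\kappa\cdot\operatorname{cov}(\lambda,\kappa)$ sets $A\subseteq\mu$.*

*Proof.* Fix a dense set $\{u_\xi:\xi<\lambda\}\subseteq U$ and a family $\mathcal P$ witnessing $\operatorname{cov}(\lambda,\kappa)$. For $P\in\mathcal P$, let $D^P$ be the rational span of $\{u_\xi:\xi\in P\}$, with a fixed enumeration of length $\kappa$. The collection
$$\mathcal I=\{\operatorname{Inv}_{D^P}(v,a):P\in\mathcal P,\ v\in D^P,\ a\in\mathcal G\}$$
has size at most $\kappa\cdot\operatorname{cov}(\lambda,\kappa)$. We show that $A\in\mathcal I$ whenever $C(K_A)$ embeds into $U$.

Let $T:C(K_A)\to U$ be an embedding, scaled so that $\|Tx\|\ge\|x\|$. Choose $n\ge10\|T\|$, and restrict $T$ to the copy of $X_{A,n}$ given by Lemma 3. For each $b\in\mathcal G$, choose $h(b)<\lambda$ so that $v_b=u_{h(b)}$ satisfies $\|v_b-Tx_b\|\le\varepsilon$.

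The range of $h$ is covered by fewer than $\kappa$ members of $\mathcal P$. For one of these members $P$, the family $\mathcal H=h^{-1}[P]$ guesses clubs. Otherwise, intersecting fewer than $\kappa$ clubs would give a club containing no member of $\mathcal G$. Proposition 4, applied to $\mathcal H$ and $D^P$, now gives $A\in\mathcal I$. ∎

## 5. Proofs of the main theorems

**Proof of Theorem A.** Combine Lemmas 1 and 3 with Proposition 5 for $\lambda=\kappa$. ∎

For singular cardinals we use two standard observations.

**Lemma 6.** *Let $\kappa$ be regular, $\lambda>\kappa$ and $\operatorname{cf}\lambda\ne\kappa$. If $\operatorname{cov}(\nu,\kappa)\le\lambda$ for all cardinals $\nu$ with $\kappa\le\nu<\lambda$, then $\operatorname{cov}(\lambda,\kappa)\le\lambda$.*

*Proof.* Choose a covering family of size at most $\lambda$ on each ordinal in $[\kappa,\lambda)$, and take the union of these families. Since $\operatorname{cf}\lambda\neq\kappa$, every subset of $\lambda$ of size at most $\kappa$ is a union of fewer than $\kappa$ bounded sets. Each of these is covered by fewer than $\kappa$ members of the union. The regularity of $\kappa$ finishes the proof. ∎

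Next consider the following statement.

> **(†)** For all cardinals $\aleph_1\le\theta\le\nu$, there is a family of at most $\nu^+$ members of $[\nu]^{\le\theta}$ such that every member of $[\nu]^{\le\theta}$ is contained in one of them.

If $0^\sharp$ does not exist, Jensen's covering theorem says that every uncountable set of ordinals is contained in a constructible set of the same cardinality [J, Chapter 18]. There are at most $\nu^+$ constructible subsets of $\nu$, so (†) holds. It also holds in every ccc extension of a model of GCH, with ground-model sets in place of constructible ones.

**Proof of Theorem B.** We prove the theorem with (†) in place of the non-existence of $0^\sharp$. We first find a regular $\kappa$ such that
$$\mu^+<\kappa\le\lambda\qquad\text{and}\qquad\operatorname{cov}(\lambda,\kappa)\le\lambda .$$

- If $\lambda$ is regular, take $\kappa=\lambda$.
- If $\lambda=\aleph_\delta$ is singular with $\delta<\lambda$, take a regular $\kappa$ with $\max(\mu^+,|\delta|)<\kappa<\lambda$. Every cardinal in $(\kappa,\lambda]$ is a successor or has cofinality at most $|\delta|$, so none has cofinality $\kappa$. Induction using Lemma 6 gives $\operatorname{cov}(\nu,\kappa)\le\nu$ for all cardinals $\nu\in[\kappa,\lambda]$.
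- If $\lambda$ is singular and (†) holds, take a regular $\kappa$ with $\max(\mu^+,\operatorname{cf}\lambda)<\kappa<\lambda$. Then $\operatorname{cov}(\nu,\kappa)\le\nu^+<\lambda$ for $\kappa\le\nu<\lambda$, and Lemma 6 applies.

By Lemma 1 and Proposition 5, each of the given spaces contains a copy of $C(K_A)$ for at most $\lambda$ sets $A$. Together they account for fewer than $2^\mu$ sets. Take $K=K_A$ for any remaining $A\subseteq\mu$. ∎

**Proof of Theorem C.** The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are the classical facts recalled in the introduction, and $(2)\Rightarrow(1)$ is trivial.

Suppose (4) fails, and let $\mu<\lambda$ be the least cardinal with $2^\mu>\lambda$. We show that (1) fails.

If $\mu^+<\lambda$, we are in case (a), (b) or (d), and Theorem B applies in the form just proved. So assume $\lambda=\mu^+$. This excludes (a). By Proposition 5, it suffices to prove $G(\lambda,\mu)$.

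In case (c), we may assume that the given sets are subsets of $\omega_1$. Replace each by its first $\omega$ elements. Then (G1) holds, and (G2) holds because a countable ordinal has only countably many finite subsets.

In cases (b) and (d), (†) holds. We claim that $\mu$ is regular. Otherwise $\theta=\max(\aleph_1,\operatorname{cf}\mu)<\mu$. Minimality of $\mu$ gives $2^{<\mu}\le\lambda$, and (†) gives $\mu^\theta\le\mu^+\cdot2^\theta=\lambda$. By Hausdorff's formula,
$$2^\mu=(2^{<\mu})^{\operatorname{cf}\mu}\le\lambda^\theta=\lambda\cdot\mu^\theta=\lambda,$$
a contradiction. This excludes (b).

In case (d), let $\mathcal G$ consist of all ground-model subsets of $\lambda$ of order type $\mu$. By GCH in the ground model and the regularity of $\mu$, we have $|\mathcal G|=\lambda$ and $|\mathcal G_\gamma|\le\mu$ for all $\gamma<\lambda$. In a ccc extension, every club of $\lambda$ contains a ground-model club, so (G1) holds too. ∎

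Finally, the *universality number* of a class is the least size of a subfamily such that every member of the class embeds into a member of the subfamily. Džamonja [D1] conjectured that three such numbers coincide: those of Banach spaces of density $\lambda$ under isomorphic embeddings, of the same spaces under isometric embeddings, and of Boolean algebras of size $\lambda$. In this order the numbers are nondecreasing [BK1, Fact 1.1], and the last is at most $2^\lambda$. Theorem B therefore gives the following cases of her conjecture.

**Corollary 7.** *Suppose that $\lambda$ is regular or $\lambda<\aleph_\lambda$, and that $2^\mu=2^\lambda$ for some $\mu$ with $\mu^+<\lambda$. Then all three universality numbers equal $2^\lambda$. Under Martin's Axiom, this applies to every regular $\lambda$ with $\aleph_2\le\lambda<2^{\aleph_0}$.*
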